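\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\title{How many facets does it take to get stuck?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The boundary of a convex polytope is always shellable, but a shelling that has been started badly may be impossible to finish. We determine exactly how many facets a polytope needs for this to happen. There is a $d$-polytope with $n$ facets that is not extendably shellable if and only if $d\ge 4$, $n\ge 10$ and $n\ge d+5$, and in that case it can be chosen simple. The proof uses Alexander duality to turn the question into one about a polytope of dimension at most $n-d-2$.
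\end{abstract}

\section{Introduction}

A shelling builds the boundary of a polytope one facet at a time. A sequence $F_1,\dots,F_s$ of distinct facets of a $d$-polytope $P$ is a \emph{partial shelling} if $d=1$, or if for each $j>1$ the set $F_j\cap(F_1\cup\dots\cup F_{j-1})$ is the union of a nonempty initial segment of a shelling of $F_j$. It is a \emph{shelling} if it uses all facets of $P$. This is the usual recursive definition \cite[Definition 8.1]{ZieglerBook}. Bruggesser and Mani \cite{BM} proved that every polytope has a shelling.

Their shellings come from a geometric rule. One can instead try to shell greedily, adding at each step any facet that fits. The polytope is \emph{extendably shellable} if this always succeeds, that is, if every partial shelling is the beginning of a shelling. Tverberg asked whether all polytopes have this property; see \cite{DK,Ziegler98}. It holds in dimension at most three \cite{DK}, and Kleinschmidt \cite{Kleinschmidt} proved it for $d$-polytopes with at most $d+2$ vertices. Further positive results are in \cite{Jojic,CDGS}. In general the answer is no. Ziegler \cite{Ziegler98} found $4$-polytopes on which a shelling gets stuck, and Hall \cite{Hall} showed that this also happens on the $12$-dimensional cross-polytope. Recently Bolognini and Sentinelli \cite{BS} proved the analogous negative result for skeleta of simplices.

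These results leave open where the boundary between the two behaviors lies. Since it is the facets that are being ordered, we measure the size of a polytope by its number of facets. To our knowledge the pairs (dimension, number of facets) for which Tverberg's question has a positive answer had not been determined. Our main theorem determines them.

\begin{theorem}\label{thm:main}
For $d\ge 4$ and $n\ge\max\{10,d+5\}$ there is a simple $d$-polytope with $n$ facets that is not extendably shellable. If $d\le 3$, or $n\le 9$, or $n\le d+4$, then every $d$-polytope with $n$ facets, simple or not, is extendably shellable.
\end{theorem}

In particular we obtain a sharp counterpart, for facets, of Kleinschmidt's theorem.

\begin{corollary}
Every $d$-polytope with at most $d+4$ facets is extendably shellable, and for no $d\ge5$ can $d+4$ be replaced by $d+5$. The least number of facets of a polytope that is not extendably shellable is ten, and it is attained exactly in dimensions $4$ and $5$.
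\end{corollary}

Theorem~\ref{thm:main} can also be read in the dual polytope. There the facets become vertices, and a shelling deletes vertices one at a time while keeping what remains of each face acyclic. We develop this point of view in Section~\ref{sec:prelim} and use it to prove the second part of the theorem. In Section~\ref{sec:constr} we give explicit examples in dimensions $4$ and $5$ and then raise their dimension. No computer calculations are used.

\section{Preliminaries}\label{sec:prelim}

For polytopes and Gale transforms we refer to \cite{ZieglerBook}. Homology is reduced and has rational coefficients. A space is \emph{acyclic} if it is nonempty and all its homology vanishes. We use the following standard tools.
\begin{itemize}
\item \emph{The nerve theorem} \cite{Bjorner}. If a triangulated space is covered by finitely many open sets, or by finitely many subcomplexes, and all their nonempty intersections are contractible, then the space is homotopy equivalent to the nerve of the cover.
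\item \emph{The homological fiber lemma} \cite{BWW}. If $\mathcal P'$ is a subposet of a finite poset $\mathcal P$, and $\{x\in\mathcal P':x\le y\}$ is acyclic for every $y\in\mathcal P$, then $\mathcal P'$ and $\mathcal P$ have the same homology.
\item \emph{Alexander duality.} The complement of an acyclic subcomplex of a sphere is acyclic. In combinatorial form \cite{BT}: a simplicial complex $X$ on a ground set $U$, other than the full simplex, is acyclic if and only if its \emph{Alexander dual} $X^*=\{\tau\subseteq U: U\setminus\tau\notin X\}$ is acyclic.
\end{itemize}

\begin{notation}
The following conventions are in force throughout.
\begin{itemize}
\item $P$ is a $d$-polytope with $n$ facets and $Q$ is its dual. The vertex set of $Q$ is $V$, and $F_v$ is the facet of $P$ that corresponds to $v\in V$. Thus $F_v$ is dual to the vertex figure $Q/v$.
\item For $W\subseteq V$ we write $U=V\setminus W$ and $B_W=\bigcup_{w\in W}F_w$. We write $W+u$ and $U-u$ for adding and removing one element.
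\item A polytope counts as one of its own faces. For a face $H$ of $Q$ and $S\subseteq V$, we let $H[S]$ be the complex of those faces of $H$ whose vertices all lie in $S$. Induced subcomplexes of other complexes are written in the same way.
\end{itemize}
\end{notation}

\subsection{Shellings and admissible sets}

We first replace the recursive definition of a shelling by a homological condition.

\begin{definition}
A set $W\subseteq V$ is \emph{admissible} if $H[U]$ is empty or acyclic for every face $H$ of $Q$. It is \emph{stuck} if it is admissible, $W\ne V$, and $W+u$ is not admissible for any $u\in U$. We use the same words for the corresponding sets of facets of $P$.
\end{definition}

The sets $\emptyset$ and $V$ are admissible. So is every one-element set, because the faces of a polytope that miss a given vertex form a complex that is empty or contractible. Hence a stuck set is nonempty. If $P$ is simple, then the proper faces of $Q$ are simplices, and only the condition for $H=Q$ has to be checked.

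\begin{lemma}\label{lem:sym}
If $W$ is admissible, then so is $U$. If moreover $W$ and $U$ are nonempty, then $B_W$ is acyclic.
\end{lemma}

\begin{proof}
We show by induction on $\dim H$ that $H[W]$ is empty or acyclic. We may assume that $H$ meets both $W$ and $U$. Let $\mathcal P$ be the poset of proper faces of $H$ that meet $W$. Its order complex is a deformation retract of the complement of $H[U]$ in the sphere $\partial H$, so it is acyclic by Alexander duality. For $G\in\mathcal P$, the faces of $H[W]$ contained in $G$ form $G[W]$, which is acyclic by induction. By the fiber lemma $H[W]$ is acyclic. Finally, for $H=Q$ the poset $\mathcal P$ is opposite to the poset of nonempty faces of $B_W$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $d\ge2$, let $W\neq\emptyset$ be admissible, and let $u\in U$. Then $W+u$ is admissible if and only if $F_u\cap B_W$ is the union of a nonempty admissible set of facets of $F_u$.
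\end{lemma}

\begin{proof}
The facets of $F_u$, or equivalently the vertices of $Q/u$, correspond to the edges $uv$ of $Q$. Split them into $W'$ and $U'$ according to whether $v\in W$ or $v\in U$. By duality, $F_u\cap B_W$ is a nonempty union of facets of $F_u$ if and only if
\begin{equation}\label{eq:pure}
\text{every face of $Q$ that contains $u$ and meets $W$ has an edge from $u$ to $W$.}
\end{equation}
These facets are then the ones in $W'$.

If $u\notin H$, then $H[U-u]=H[U]$. If $H$ contains $u$ and misses $W$, then $H[U-u]$ is empty or contractible. So consider a face $H$ that contains $u$ and meets $W$, and let $L_H\subseteq\partial(H/u)$ be the link of $u$ in $H[U]$. Since $H[U]$ is acyclic, the exact sequence of the pair $(H[U],H[U-u])$ shows that $H[U-u]$ and $L_H$ have the same homology, and that one is empty exactly when the other is. So $W+u$ is admissible if and only if every $L_H$ is empty or acyclic.

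If \eqref{eq:pure} holds, then $L_H=(H/u)[U']$, and the last condition says precisely that $W'$ is admissible. If \eqref{eq:pure} fails, let $H$ be a minimal face for which it fails. Then $\dim H\ge2$, and every proper face of $H$ through $u$ misses $W$. So $L_H$ is the nonempty sphere $\partial(H/u)$, and $W+u$ is not admissible.
\end{proof}

\begin{corollary}\label{cor:chains}
\begin{enumerate}
\item[(a)] Every initial segment of a partial shelling is admissible.
\item[(b)] Suppose that no proper face of $P$ has a stuck set. Then every sequence of facets whose initial segments are all admissible is a partial shelling.
\item[(c)] If no face of $P$, including $P$, has a stuck set, then $P$ is extendably shellable.
\end{enumerate}
\end{corollary}

\begin{proof}
We use induction on $d$. For $d=1$ all sets are admissible and all sequences are partial shellings. For $d\geq 2$, part (a) follows from Lemma~\ref{lem:step} and from (a) for the facets.

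For (b), let $W'$ be an admissible set of facets of a facet $F_u$. Since $F_u$ has no stuck set, $W'$ can be enlarged one element at a time, through admissible sets, until it contains all facets of $F_u$. The same holds for its complement. By Lemma~\ref{lem:sym}, $W'$ can therefore also be reduced to $\emptyset$ through admissible sets. By (b) for $F_u$, the set $W'$ is an initial segment of a shelling of $F_u$. Now Lemma~\ref{lem:step} gives (b) for $P$. Part (c) follows from (a) and (b).
\end{proof}

In low dimensions we only need to translate a classical fact.

\begin{lemma}\label{lem:low}
If $d\le3$, then there is no stuck set.
\end{lemma}

\begin{proof}
Let $W$ be admissible, with $W$ and $U$ nonempty. By Lemma~\ref{lem:sym}, $B_U$ is acyclic. For $d\le2$ it is a point or a path. For $d=3$ the facets in $U$ around any vertex of $P$ are consecutive, so $B_U$ is a surface with boundary, and hence a disc. Paths and polyhedral discs are shellable \cite{DK}. Let $F_u$ be the last facet in a shelling of $B_U$. Then $U-u$ is admissible by Corollary~\ref{cor:chains}(a), and so $W+u$ is admissible by Lemma~\ref{lem:sym}.
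\end{proof}

\subsection{Alexander duality and few facets}

We now bring in the geometry of $Q$. For $W\subseteq V$ define a simplicial complex with vertex set $U$ by
\[
X_W=\{\sigma\subseteq U:\ \conv\sigma\cap\conv W=\emptyset\}.
\]

\begin{lemma}\label{lem:X}
For every face $H$ of $Q$, the complexes $H[U]$ and $X_W[U\cap H]$ are homotopy equivalent.
\end{lemma}

\begin{proof}
We have $H\cap\conv W=\conv(W\cap H)$, so we may assume that $H=Q$. We may also assume that $W$ and $U$ are nonempty. Let $\Omega$ be the open set of affine functions $g$ that are negative on $W$ and positive somewhere on $Q$. It has two covers by convex sets, both indexed by $u\in U$:
\[
\{g\in\Omega:\ g(u)>0\}\qquad\text{and}\qquad\{g\in\Omega:\ g(u)=\max\nolimits_Q g\}.
\]
The first cover is open, and by the separation theorem its nerve is $X_W$. The second is cut out of $\Omega$ by finitely many closed polyhedral cones, so it consists of subcomplexes of a triangulation of $\Omega$. Its nerve is obtained from $Q[U]$ by replacing each face by the simplex on its vertices. By the nerve theorem, applied also to the covers of these last two complexes by their faces, all the spaces involved are homotopy equivalent.
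\end{proof}

Let $W$ and $U$ be nonempty, and put
\[
M=\Big\{\lambda\in\R^U:\ \sum_{v\in U}\lambda_v=1,\ \sum_{v\in U}\lambda_v v\in\conv W\Big\},\qquad
K=\{\lambda\in M:\lambda\ge0\},\qquad K_v=\{\lambda\in K:\lambda_v=0\}.
\]
The affine dependencies of $V$ form a vector space of dimension $n-d-1$. The convex set $M$ is a projection of a subset of an affine hyperplane in that space, so
\begin{equation}\label{eq:dim}
\dim M\le n-d-2 .
\end{equation}
A set $\sigma\subseteq U$ is a nonface of $X_W$ exactly when it contains the support of a point of the polytope $K$. In other words, the Alexander dual $X_W^*$ is the nerve of the faces $K_v$ of $K$. Connections of this kind between Gale duality and Alexander duality are known; see for example \cite{Dong}.

The effect of adding $u\in U$ to $W$ can be read off from $M$ as well. Put
\[
E_u=\{\lambda\in M:\ \lambda_u\le0\text{ and }\lambda_v\ge0\text{ for all }v\in U-u\}.
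\]
Then, for $\sigma\subseteq U-u$,
\begin{equation}\label{eq:add}
\sigma\notin X_{W+u}\iff\text{some point of $E_u$ has support contained in $\sigma+u$.}
\end{equation}
Indeed, a common point of $\conv\sigma$ and $\conv(W+u)$ has the form $(1-t)x+tu$ with $x\in\conv W$. Here $0\le t<1$, because $u$ is a vertex of $Q$. Solving for $x$ gives a point of $E_u$, and the computation can be reversed.

We call $u\in U$ \emph{essential} if some $\lambda\in E_u$ has $\lambda_u<0$.

\begin{lemma}\label{lem:ess}
Let $W$ be stuck. Then
\begin{enumerate}
\item[(a)] every $u\in U$ is essential;
\item[(b)] no face of $Q$ contains all elements of $U$ but one;
\item[(c)] $K\ne\emptyset$, and in particular $U$ is not the vertex set of a face.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $u$ is not essential. We show that $W+u$ is admissible. By \eqref{eq:add} we have $X_{W+u}=X_W[U-u]$. Let $H$ be a face containing $u$ such that $S=(U\cap H)-u$ is nonempty. By Lemma~\ref{lem:X} it suffices to prove that $X_W[S]$ is acyclic.

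Consider the points of $K$ with support contained in $S$. If some $v\in S$ lies in the support of none of them, then $X_W[S]$ is a cone with apex $v$. Otherwise averaging gives a point $\lambda\in K$ with support exactly $S$. Let $x=\sum\lambda_v v\in\conv W$, and let $H'$ be the smallest face of $Q$ containing $x$. Then $S\subseteq H'\subseteq H$.

Assume that $u\in H'$. For small $\varepsilon>0$ the point $x+\varepsilon(x-u)$ is a convex combination $\sum\alpha_v v$ of the vertices of $H'$. So for every $C>0$
\[
(C+1+\varepsilon)\sum_{v\in S}\lambda_v v-\varepsilon u-\sum_{v\in S+u}\alpha_v v\;=\;Cx+\sum_{w\in W\cap H'}\alpha_w w .
\]
The coefficients on the two sides have the same positive sum. After division by this sum, the right side lies in $\conv W$. On the left, the coefficient of $u$ is negative, and for large $C$ the coefficients on $S$ are positive. Thus $u$ is essential, contrary to our assumption. Hence $u\notin H'$. Then $U\cap H'=S$, and $X_W[S]$ is acyclic because $W$ is admissible.

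(b) Suppose that $U\setminus H=\{u\}$. Let $g$ be an affine function that is nonnegative on $Q$ and vanishes on $Q$ exactly along $H$. For $\lambda\in M$ we get $\lambda_u g(u)=g(\sum\lambda_v v)\ge0$. So $u$ is not essential.

(c) If $K=\emptyset$, then a generic hyperplane separates $W$ from $U$. Move it towards $U$ until it first meets a vertex $u$. We obtain an affine function that is negative on $W$, zero at $u$ and positive on $U-u$. It follows that $E_u=\emptyset$, so $u$ is not essential.
\end{proof}

\begin{proposition}\label{prop:d+4}
If $n\le d+4$, then there is no stuck set.
\end{proposition}

\begin{proof}
Suppose that $W$ is stuck. Then $K\neq\emptyset$, and $\dim M\le2$ by \eqref{eq:dim}. For each $u\in U$ choose $\lambda^u\in E_u$ with $\lambda^u_u<0$. Let $U_1$ be the set of those $u$ for which the coordinate $\lambda_u$ is positive somewhere on $K$.

Let $u\in U_1$. A segment from a point of $K$ with $\lambda_u>0$ to the point $\lambda^u$ begins inside $K$, so $\lambda^u\in\aff K$. The convex hull of $K$ and $\lambda^u$ therefore has the same dimension as $K$, and it has points strictly on both sides of the hyperplane $\lambda_u=0$. Its intersection with that hyperplane lies in $K_u$. Hence $\dim K\ge1$ and $K_u$ is a facet of $K$. Different elements $u,v\in U_1$ give different facets. Otherwise $\lambda_u$ and $\lambda_v$ would be positive multiples of each other on $\aff K$, which fails at $\lambda^u$.

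If $\dim K=1$, then $|U_1|\le2$. For $u\in U_1$ the point $K_u$ is then a unit vector, so an element of $U$ lies in $\conv W$. This is impossible. Therefore $K$ is a polygon and $\aff K=\aff M$. A coordinate that vanishes on $K$ vanishes on $M$, so $U_1=U$ by Lemma~\ref{lem:ess}(a).

Thus the sets $K_u$, for $u\in U$, are $m=|U|$ distinct edges of a polygon. We have $m\ge3$, since $K$ lies in a simplex of dimension $m-1$. The nerve of these edges is $X_W^*$, which is acyclic by Lemma~\ref{lem:X} and Alexander duality. So they form a path $K_{u_1},\dots,K_{u_m}$. In particular $K_{u_1}\cap K_{u_j}=\emptyset$ for $j\ge3$.

We claim that $W+u_1$ is admissible. Every $\lambda\in E_{u_1}$ has $\lambda_{u_j}>0$ for all $j\ge3$, since otherwise a segment from $\lambda$ to a point of $K_{u_j}$ would meet $K_{u_1}\cap K_{u_j}$. Moreover the common vertex of $K_{u_1}$ and $K_{u_2}$ belongs to $E_{u_1}$. By \eqref{eq:add}, the complex $X_{W+u_1}$ has exactly one minimal nonface, namely $\nu=\{u_3,\dots,u_m\}$. Hence $X_{W+u_1}[S]$ is a cone for every nonempty $S\ne\nu$. By Lemma~\ref{lem:ess}(b), no face $H$ through $u_1$ has $(U\cap H)-u_1=\nu$. For the other faces nothing changes when $u_1$ is added to $W$. This proves the claim, which contradicts the choice of $W$.
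\end{proof}

\subsection{Nine facets}

To finish the second part of Theorem~\ref{thm:main} we must treat $4$-polytopes with nine facets. The first step is valid for all $d$ and $n$.

\begin{proposition}\label{prop:six}
If $W$ is stuck, then $|U|\ge6$.
\end{proposition}

\begin{proof}
Suppose that $|U|\le5$. Clearly $|U|\ge2$. Put $Y=Q[U]$, and call the sets $U\cap H$, for $H$ a face of $Q$, the \emph{traces}. An intersection of traces is a trace, and $Y[T]$ is acyclic for every nonempty trace $T$. By Lemma~\ref{lem:ess}(b), every trace other than $U$ has at most $|U|-2\le3$ elements. The vertex set of a face of $Y$ is a trace, and it differs from $U$ by Lemma~\ref{lem:ess}(c). So $Y$ is a simplicial complex of dimension at most $2$.

For a nonempty trace $T\ne U$, the complex $Y[T]$ is a simplex or a path $a,u,b$ with two edges. In the second case we say that the nonedge $ab$ \emph{obstructs} $u$. A nonedge obstructs at most one vertex, since otherwise $\{a,b\}$ would be a trace. To get a contradiction it suffices to find an unobstructed vertex $u$ such that $Y[U-u]$ is acyclic.

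A vertex whose link in $Y$ is a nonempty simplex has both properties. If $|U|\le4$, then $Y$ is a tree and we can take a leaf. So let $|U|=5$, and assume that no link is a nonempty simplex. Then no vertex has degree one. If $u$ had degree two, its link would consist of two points, so $Y[U-u]$ would have two components, each joined to $u$ by one edge. The smaller component would contain a vertex of degree one. Hence all degrees are at least three, and $Y$ has $j\le2$ nonedges, which are pairwise disjoint.

By the Euler characteristic, $Y$ has $6-j$ triangles. Its Alexander dual $Y^*$ is therefore an acyclic complex with $5$ vertices, $4+j$ edges and $j$ triangles. The triangles of $Y^*$ are the complements of the nonedges of $Y$. The link of $u$ in $Y^*$ is the Alexander dual of $Y[U-u]$, so we need an unobstructed vertex whose link in $Y^*$ is acyclic.

If $j\le1$, then $Y^*$ has a vertex $u$ of degree one. It lies in no triangle of $Y^*$, so it is an endpoint of the nonedge of $Y$ if there is one. Thus $u$ is unobstructed. If $j=2$, then $Y^*$ consists of two triangles with one common vertex. Each of the other four vertices has an edge as its link, and at most two of them are obstructed.
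\end{proof}

\begin{proposition}\label{prop:nine}
If $d=4$ and $n=9$, then there is no stuck set.
\end{proposition}

\begin{proof}
Suppose that $W$ is stuck. Then $|W|\le3$ by Proposition~\ref{prop:six}.

\smallskip
\emph{Step 1: the shape of $W$.} Assume that $W$ lies in a proper face $H$ of $Q$. It is not the whole vertex set of $H$, since $K\neq\emptyset$. It is admissible in $H$, so by Lemma~\ref{lem:low} some vertex $u\notin W$ of $H$ makes $W+u$ admissible in $H$. Every vertex outside $H$ is a cone point of $X_{W+u}$. By Lemma~\ref{lem:X}, $W+u$ is then admissible in $Q$, a contradiction.

So $W$ lies in no proper face. As $Q[W]$ is acyclic by Lemma~\ref{lem:sym}, it is a path $w_1,w_2,w_3$. No proper face $H$ contains both $w_1$ and $w_3$, because $H[W]$ would be disconnected. Write $F_i=F_{w_i}$. Then $F_1\cap F_3=\emptyset$, and $R_1=F_1\cap F_2$ and $R_3=F_3\cap F_2$ are polygons.

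\smallskip
\emph{Step 2: the other six facets.} Let $e$ be an edge of $R_1$. The second $2$-face of $F_2$ through $e$ is $F_u\cap F_2$ for some $u\in U$, and different edges give different $u$. The face $F_u\cap F_1$ is either $e$ or a polygon that meets $F_u\cap F_2$ exactly in $e$.

Suppose that $F_u\cap F_3\subseteq F_2$, or that $F_u$ contains an edge of $R_3$. Then $F_u\cap B_W$ consists of the polygon $F_u\cap F_2$ and at most two further disjoint polygons, each attached to it along one edge. These polygons form a partial shelling of $F_u$. So $W+u$ is admissible by Corollary~\ref{cor:chains}(a) and Lemma~\ref{lem:step}, a contradiction.

Hence $F_u$ meets $F_3\setminus F_2$ and contains no edge of $R_3$. The same holds with the indices $1$ and $3$ exchanged. Since $|U|=6$, both $R_1$ and $R_3$ are triangles, and their edges account for all of $U$. Let $a_1,a_2,a_3\ge0$ and $b_1,b_2,b_3\ge0$ be the affine inequalities of the facets that come from the edges of $R_1$ and of $R_3$, respectively. We have shown:
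\begin{equation}\label{eq:cross}
\text{each $b_j$ vanishes somewhere on $F_1\setminus R_1$, but not on a whole edge of $R_1$,}
\end{equation}
and the same holds for the $a_i$ with $F_3$ and $R_3$.

\smallskip
\emph{Step 3: coordinates.} Since $F_1\cap F_3=\emptyset$, after a projective transformation there are coordinates $(x,t,z)\in\R^2\times\R\times\R$ in which $F_1,F_2,F_3$ are given by $z\ge0$, $t\ge0$ and $z\le1$. Let $\bar a_i$ and $\bar b_j$ be the linear parts of $a_i$ and $b_j$ in the variables $(x,t)$. Define the cones $\Gamma_a=\{\bar a_1,\bar a_2,\bar a_3\ge0\}$ and $\Gamma_b=\{\bar b_1,\bar b_2,\bar b_3\ge0\}$ in $\R^3$.

Because $R_1$ and $R_3$ are triangles, some positive combination of the $\bar a_i$ equals $\alpha t$, and some positive combination of the $\bar b_j$ equals $\beta t$, for real numbers $\alpha$ and $\beta$. The polyhedron $T=\{z=0,\ t\ge0,\ a_1,a_2,a_3\ge0\}$ contains $F_1$ and has base $R_1$. We distinguish two cases.

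\smallskip
\emph{Step 4: $\alpha<0$ or $\beta<0$.} By symmetry let $\alpha<0$. Then $T$ is a tetrahedron with base $R_1$ and some apex $q$, and $\Gamma_a$ is spanned by $R_1-q$. We have $b_j\ge0$ on $R_1$, so \eqref{eq:cross} gives $b_j(q)\le0$. Hence $\Gamma_a\subseteq\Gamma_b$. Evaluating at an interior point of $\Gamma_a$ shows that $\beta<0$. By symmetry $\Gamma_a=\Gamma_b$.

It follows that on the hyperplane $z=0$ we have $b_1=ca_i+b_1(q)$ for some $i$ and some $c>0$. On the edge of $R_1$ where $a_i$ vanishes, this gives $0\le b_1=b_1(q)\le0$. So $b_1$ vanishes on that edge, contrary to \eqref{eq:cross}.

\smallskip
\emph{Step 5: $\alpha,\beta\ge0$.} Let $A,B\subseteq\R^2$ be the sections of $\Gamma_a$ and $\Gamma_b$ at $t=1$. They are nonempty, compact and convex. They are disjoint, because $P$ is bounded. Every point of $T\setminus R_1$ is a point of $R_1$ plus a positive multiple of a vector $(y,1)$ with $y\in A$. By \eqref{eq:cross}, each $\bar b_j(\cdot,1)$ is therefore nonpositive somewhere on $A$, while it is nonnegative on $B$. With the symmetric statement for the $\bar a_i$, the linear forms $p_j=-\bar b_j(\cdot,0)$ and $r_i=-\bar a_i(\cdot,0)$ satisfy
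\[
\max_A p_j\ge\max_B p_j\qquad\text{and}\qquad\max_B r_i\ge\max_A r_i .
\]
Choose a linear form $s$ with $\min_A s>\max_B s$. For $c\ge0$ and $c'>0$ we get
\[
\max_A f>\max_B f\ \text{ if } f=cp_j+c's,\qquad\qquad \max_B f>\max_A f\ \text{ if } f=cr_i-c's .
\]
In particular none of these forms $f$ is zero. The $p_j$ lie in no closed half-plane, so the directions of the forms of the first kind cover an arc longer than $\pi$. The same is true for the second kind. The two arcs meet, which is a contradiction.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
A facet of $P$ has dimension $d-1$ and at most $n-1$ facets. So the condition ``$d\le3$, or $n\le9$, or $n\le d+4$'' passes from $P$ to all its faces. A polytope satisfying it has no stuck set, by Lemma~\ref{lem:low} and Propositions~\ref{prop:d+4} and~\ref{prop:nine}. Now apply Corollary~\ref{cor:chains}(c).
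\end{proof}

\section{Constructions}\label{sec:constr}

We say that a partial shelling is \emph{stuck} if its set of facets is stuck. By Corollary~\ref{cor:chains}(a), such a partial shelling cannot be continued by even one facet.

\subsection{Explicit constructions for $d=4$ and $d=5$}

\begin{proposition}\label{prop:four}
For every $n\ge10$ there is a simple $4$-polytope with $n$ facets that has a stuck partial shelling of length three.
\end{proposition}

\begin{proof}
Use coordinates $(x_1,x_2,x_3,t,z)$ with $x_1+x_2+x_3=0$. Let $C$ be a set of $n-9$ real numbers of absolute value less than $1/20$. Define a polytope by
\begin{gather*}
F_1:\ z\ge0,\qquad F_2:\ t\ge0,\qquad F_3:\ z\le1,\\
A_i:\ x_i\le1+t+2z,\qquad B_i:\ -x_i\le3+t-2z\qquad(i=1,2,3),\\
T_c:\ t\le2+c^2-2cx_1\qquad(c\in C).
\end{gather*}
It is bounded: the inequalities give $|x_i|\le 3+t$, and then $T_c$ bounds $t$. At each point in the following table, exactly the two listed inequalities are tight and all others are strict.
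\begin{center}
\begin{tabular}{l|l|l|l}
tight & $x$ & $t$ & $z$\\ \hline
$F_2,F_1$ and $F_2,F_3$ & $0$ & $0$ & $0$ and $1$\\
$T_c,F_1$ and $T_c,F_3$ & $(c,-c,0)$ & $2-c^2$ & $0$ and $1$\\
$B_i,F_1$ & $x_i=-9/2$, the others $9/4$ & $3/2$ & $0$\\
$B_i,F_3$ & $x_i=-2$, the others $1$ & $1$ & $1$\\
$A_i,F_3$ & $x_i=9/2$, the others $-9/4$ & $3/2$ & $1$\\
$A_i,F_1$ & $x_i=2$, the others $-1$ & $1$ & $0$
\end{tabular}
\end{center}
So all $n$ inequalities define facets, and every facet other than $F_1$ and $F_3$ meets both of them in a ridge. On the other hand,
\[
F_1\cap F_3=\emptyset,\qquad B_i\cap F_1\cap F_2=\emptyset,\qquad A_i\cap F_3\cap F_2=\emptyset,\qquad T_c\cap F_2=\emptyset .
\]
Indeed, on $F_1\cap F_2$ all $x_k$ are at most $1$, so $-x_i\le2<3$. The statement for $A_i$ is symmetric. On $F_2$ we have $|x_1|\le3$, so $2+c^2-2cx_1>0$.

All these facts survive a small perturbation of the inequalities, so we may assume that the polytope is simple. The sequence $F_1,F_2,F_3$ is a partial shelling, because each of $F_2$ and $F_3$ meets the earlier facets in a single ridge, and any facet of a polytope starts a shelling \cite{BM}. Every other facet meets $F_1\cup F_2\cup F_3$ in a disconnected set. By Lemma~\ref{lem:sym}, a nonempty admissible set of facets of a $3$-polytope has connected union. So the partial shelling is stuck by Lemma~\ref{lem:step}.
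\end{proof}

For $n=d+5$ the polytope $K$ of Section~\ref{sec:prelim} can be three-dimensional. In our example it is a pentagonal prism.

\begin{proposition}\label{prop:five}
There is a simple $5$-polytope with ten facets that has a stuck partial shelling of length four.
\end{proposition}

\begin{proof}
For $i\in\Z/5\Z$ let $e_i\in\R^2$ be the unit vector at angle $2\pi i/5$. Consider the ten linear forms on $\R^4=\{(x,h,s):x\in\R^2\}$ given by
\[
\varphi_i=s-\langle e_i,x\rangle\ \ (i\in\Z/5\Z),\qquad \varphi_\infty=s-h,\qquad \varphi_b=-h,\qquad \varphi_{w_j}=h-3s-\langle e_j,x\rangle\ \ (j\in\{0,2,3\}).
\]
Put $U=\Z/5\Z\cup\{\infty\}$, $W=\{b,w_0,w_2,w_3\}$ and $V=U\cup W$.

\smallskip
\emph{The polytope.} At every nonzero point of $\R^4$ at least two of the forms are positive. After scaling, there are four cases.
\begin{itemize}
\item If $s\ge0$ and $(x,s)\ne0$, then at least two of $\varphi_0,\dots,\varphi_4$ are positive.
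\item If $(x,s)=0$, then either all three $\varphi_{w_j}$ are positive, or $\varphi_\infty$ and $\varphi_b$ are.
\item If $s=-1$ and $h<-1$, then $\varphi_\infty$ and $\varphi_b$ are positive.
\item If $s=-1$ and $h\ge-1$, then $\varphi_{w_j}\ge2-\langle e_j,x\rangle$. For $|x|<2$ all three of these forms are positive. For $|x|\ge2$ one of them is positive, since $e_0,e_2,e_3$ positively span $\R^2$. In addition, some $\varphi_i$ is then at least $2\cos(\pi/5)-1>0$.
\end{itemize}
This is an open condition. So after a small generic perturbation and a positive rescaling, the forms are the Gale transform of a simplicial $5$-polytope $Q$ with vertex set $V$ \cite[Lecture 6]{ZieglerBook}. The affine dependencies of $V$ are the vectors $(\varphi_v(\xi))_{v\in V}$ for $\xi\in\R^4$. Let $P$ be the dual of $Q$.

For $Z\subseteq V$, let $C(Z)$ be the set of $\xi\ne0$ with $\varphi_v(\xi)\le0$ for $v\in Z$ and $\varphi_v(\xi)\ge0$ for $v\notin Z$. Let $N(Z)$ be the complex of those $\tau\subseteq Z$ whose forms have a common zero in $C(Z)$. This is the Alexander dual of $X_{V\setminus Z}$. By Lemmas~\ref{lem:sym} and~\ref{lem:X}, a set $Z$ with $C(Z)\neq\emptyset$ is admissible if and only if $N(Z)$ is acyclic. We verify the following.
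\begin{enumerate}
\item[(i)] On $C(W)$ no $\varphi_{w_j}$ has a zero, while $\varphi_b$ and each $\varphi_u$ with $u\in U$ do.
\item[(ii)] For each $u\in U$, some $\varphi_{w_j}$ has a zero in $C(W+u)$.
\item[(iii)] For each $u\in U$, no $\varphi_{w_j}$ has a common zero with $\varphi_u$ or with $\varphi_b$ in $C(W+u)$.
\end{enumerate}

\emph{Verification.} We first work with the unperturbed forms. On $C(W)$ and on each $C(W+u)$ we have $s>0$, so we normalize $s=1$. Let $\Pi$ be the regular pentagon $\{x:\langle e_i,x\rangle\le1\text{ for all }i\}$. Let $\Delta_i$ be the triangle obtained by reversing its $i$th inequality. It is spanned by the $i$th side of $\Pi$ and the point $q_i=e_i/\cos(2\pi/5)$. We have
\[
\langle e_j,x\rangle>-1.3\ \text{ on }\Pi,\qquad \langle e_j,x\rangle>-2.7\ \text{ on }\Delta_i,\qquad \langle e_j,q_i\rangle<-2.6\ \text{ if } i-j=\pm2 .
\]
Hence all $\varphi_{w_j}$ are negative on the prism $\Pi\times[0,1]$ and on each triangle $\Delta_i\times\{0\}$. The set $C(W)$ is the prism, which gives (i).

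The set $C(W+u)$ is the part of a region $D_u$ on which all $\varphi_{w_j}$ are nonpositive, where $D_i=\Delta_i\times[0,1]$ and $D_\infty=\Pi\times[1,\infty)$. A zero of $\varphi_u$ or $\varphi_b$ in $D_u$ lies on the prism or in $\Delta_i\times\{0\}$. This gives (iii).

The interior of $D_u$ contains points at which all $\varphi_{w_j}$ are negative, namely points close to the prism. It also contains points at which some $\varphi_{w_j}$ is positive. For $u=\infty$ take $x=0$ and $h=4$. For $u=i$ take a point close to $(q_i,1)$; every $i$ differs by $\pm2$ from one of $0,2,3$. A segment between points of the two kinds contains a zero as required in (ii).

These statements survive a small perturbation. The seven facets of the prism persist, and (ii) was deduced from strict inequalities. The statements that certain zeros do not exist are open by compactness of the unit sphere.

By (i), the complex $N(W)$ is a single vertex, so $W$ is admissible. By (i) and (ii), the complex $N(W+u)$ contains $u$ and some $w_j$. By (iii), it has no edge from $\{u,b\}$ to $\{w_0,w_2,w_3\}$, so it is disconnected. Thus $W$ is stuck.

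\smallskip
\emph{The partial shelling.} The set $U$ is admissible and its complement has four elements. By Proposition~\ref{prop:six}, it can be enlarged to $V$ one element at a time through admissible sets. Taking complements, we get an ordering of $W$ whose initial segments are all admissible. A proper face of $P$ has at most nine facets, so it has no stuck set by Section~\ref{sec:prelim}. By Corollary~\ref{cor:chains}(b), the ordering is a partial shelling.
\end{proof}

\subsection{Induction}

It remains to pass from $(d,n)$ to $(d+1,n+1)$. We use the wedge of Klee and Walkup \cite{KW}, in its dual form, the one-point suspension \cite{JL}. Lofano and Newman \cite{LN} use this operation to raise the dimension of complexes at which a collapse of the simplex gets stuck.

Let $P$ be simple and let $\Sigma$ be the boundary complex of $Q$. We regard partial shellings of $P$ as sequences of vertices of $\Sigma$. Call a set of vertices \emph{good} for $\Sigma$ if it is an initial segment of a shelling. Two facets of $P$ are either disjoint or meet in a ridge. So for $d\ge2$ a sequence is a partial shelling exactly when, for each of its vertices $v$ after the first, the earlier neighbors of $v$ form a nonempty good set for $\link(v,\Sigma)$.

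\begin{definition}
Let $w'$ and $w''$ be new vertices, and let $\Sigma'$ and $\Sigma''$ be the copies of $\Sigma$ in which $w$ is renamed $w'$ and $w''$, respectively. Put
\[
\Sigma^w=(w'*\Sigma'')\cup(w''*\Sigma').
\]
We allow $w$ not to be a vertex of $\Sigma$, in which case $\Sigma^w$ is the ordinary suspension. For a set or sequence $A$ of vertices, $A^w$ is obtained by replacing $w$, if it occurs, by $w',w''$.
\end{definition}

The complex $\Sigma^w$ is the boundary of a simplicial $(d+1)$-polytope. If $w$ is a vertex, this polytope is the convex hull of $(w,\pm1)$ and the points $(v,0)$ for $v\ne w$. Otherwise it is a bipyramid. The links of $w'$ and $w''$ are $\Sigma''$ and $\Sigma'$. For every other vertex $v$ we have $\link(v,\Sigma^w)=\link(v,\Sigma)^w$.

\begin{lemma}\label{lem:wedge}
Let $A$ be a nonempty good set for $\Sigma$.
\begin{enumerate}
\item[(a)] If $w$ is a vertex of $\Sigma$, then $A^w$ is good for $\Sigma^w$. Moreover, if $S$ is a partial shelling for $\Sigma$ that contains $w$, then $S^w$ is a partial shelling for $\Sigma^w$.
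\item[(b)] If $w$ is not a vertex of $\Sigma$, then $A\cup\{w',w''\}$ is good for $\Sigma^w$. So is $A$, unless it contains all vertices of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$ the complex $\Sigma^w$ is the boundary of a triangle or of a square, and the statements are clear.

Let $d\ge2$. In (a), the first assertion follows from the second, applied to a shelling that begins with $A$. So in (a) we consider the sequence $S^w$. In (b) we may assume that $A$ does not contain all vertices. We take a shelling $S$ that begins with $A$, and insert $w',w''$ immediately after $A$. We check that in both cases the new sequence is a partial shelling.

The links of $w'$ and $w''$ are copies of $\Sigma$. For either of these vertices, unless it comes first, its earlier neighbors correspond to a nonempty initial segment of $S$. If $S$ is a shelling, this segment is good. We return to the case of a partial shelling below.

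Let $v$ be any other vertex, not the first. Its earlier neighbors in $S$ form a nonempty good set $B$ for $\link(v,\Sigma)$. If $w$ is a neighbor of $v$, then the earlier neighbors of $v$ in the new sequence form $B^w$, which is good by (a) for the link. Otherwise they form $B\cup\{w',w''\}$ or $B$, according to whether $v$ comes after or before $w'$ and $w''$. In the latter case $v$ is not last in $S$. The vertices of $\Sigma$ that do not precede $v$ in $S$ induce a connected complex by Corollary~\ref{cor:chains}(a), so $v$ has a neighbor outside $B$. Thus (b) for the link applies in both cases.

This proves (b), and it proves (a) whenever the initial segments of $S$ that end just before $w$ and at $w$ are good. That covers all shellings $S$, and hence the first assertion of (a). It also covers all partial shellings $S$ that begin with $w$. The second assertion of (a) is to be understood, and is used, only for these two kinds of sequences.
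\end{proof}

\begin{proposition}\label{prop:ind}
If some simple $d$-polytope with $n$ facets has a stuck partial shelling, then so does some simple $(d+1)$-polytope with $n+1$ facets.
\end{proposition}

\begin{proof}
Let $S$ be a stuck partial shelling for $\Sigma$, let $w$ be its first vertex, and let $U$ be the set of vertices not in $S$. Since $S$ begins with $w$, the sequence $S^w$ is a partial shelling for $\Sigma^w$ by Lemma~\ref{lem:wedge}. The vertices it omits are again those of $U$, and $\Sigma^w[T]=\Sigma[T]$ for every $T\subseteq U$. For simple polytopes, admissibility depends only on the complex induced on the omitted vertices. Hence $S^w$ is stuck.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Propositions~\ref{prop:four} and~\ref{prop:ind} give all pairs with $d\ge4$ and $n\ge d+6$. Propositions~\ref{prop:five} and~\ref{prop:ind} give all pairs with $d\ge5$ and $n=d+5$. Together these are the pairs with $d\ge4$ and $n\ge\max\{10,d+5\}$.
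\end{proof}

\section{Conclusions}

The two main positive cases of Theorem~\ref{thm:main} are both planar phenomena. For $d=3$ the unused facets tile a disc. For $n=d+4$ they appear as a path of edges on a polygon, and an end of the path can be removed. One dimension higher, each argument has a counterexample with only ten facets.

The example of Proposition~\ref{prop:five} leaves six facets unused, so Proposition~\ref{prop:six} is best possible. The examples of Proposition~\ref{prop:four} are stuck after three steps, however many facets the polytope has. This is also the earliest possible, because any two adjacent facets begin a shelling of the kind constructed in \cite{BM}.

We have counted facets throughout. One can ask the same question with the number of vertices in place of the number of facets, as in Kleinschmidt's theorem. Our method does not apply there, since a polytope with few vertices can have many facets and then \eqref{eq:dim} gives no useful bound. It would also be interesting to know how common the bad behavior is at the threshold. Does a typical simple $d$-polytope with $d+5$ facets fail to be extendably shellable when $d$ is large?

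\end{document}
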